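\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Spherical designs on few parallels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many parallels are needed to support a spherical $t$-design on $\Sph$ whose points are equally spaced on each parallel. For every number of points $N\geq Ct^2$ the minimum has order $t\log(2+t^3/N)$. In particular, designs of optimal order fit on $O(t\log t)$ parallels, and on no fewer. For cubature formulas with positive weights we also find the sharp leading constant.
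\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article is about two desirable properties of a set of points on the sphere $\Sph$. One is to integrate polynomials of high degree exactly, with equal weights and few points. The other is to consist of a small number of regular polygons around a common axis. We find the exact order of the trade-off between them.

\subsection{Spherical designs}

Let $\sigma$ be the normalized area measure on $\Sph$. A \emph{positive cubature formula of degree $t$} is a finite set $X\subset\Sph$ with weights $w_x>0$ such that
\[
\sum_{x\in X}w_xF(x)=\int_{\Sph}F\,d\sigma
\]
for every polynomial $F$ of degree at most $t$. If all the weights are equal, $X$ is a \emph{spherical $t$-design}. See \cite{AZ} for a recent survey.

\subsection{The size of a design}

Delsarte, Goethals and Seidel \cite{DGS} showed that a $t$-design has at least $t^2/4$ points. Korevaar and Meyers \cite{KM} built designs with $O(t^3)$ points by placing regular polygons on parallels, and conjectured that $O(t^2)$ points are enough. Bondarenko, Radchenko and Viazovska \cite{BRV} proved that $t$-designs with $N$ points exist for all $N\geq Ct^2$. Explicit sizes are now available: $54t^2$ points \cite{XX}, exactly $(t+1)^2$ points \cite{square}, and any $N\geq(4/(\pi\sqrt3)+o(1))t^2$ \cite{hex}. These existence theorems do not say whether the polygonal structure of \cite{KM} can be kept.

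\subsection{Iso-latitude sets}

We write the points of $\Sph$ as $(\zeta,z)\in\mathbb{C}\times\mathbb{R}$.

\begin{definition}
The \emph{ring} of size $r\geq1$, height $z\in(-1,1)$ and phase $\varphi$ is
\[
\bigl\{\bigl(\sqrt{1-z^2}\,e^{i(\varphi+2\pi k/r)},z\bigr):0\leq k<r\bigr\}.
\]
An \emph{iso-latitude set} is a union of rings of distinct heights, possibly with one or both poles added. Its \emph{number of parallels} is the number of heights that occur. A cubature formula is \emph{iso-latitude} if its nodes form such a set and its weights are constant on each ring.
\end{definition}

Reduced Gaussian grids \cite{HS}, the HEALPix points \cite{healpix} and the Diamond ensemble \cite{BE} are of this type. They have $N$ points on $O(\sqrt N)$ parallels, and their shape allows the fast Fourier transform to be used in the longitude. This leads to a natural question, which we have not found answered in the literature.

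\begin{quote}
Can an iso-latitude set with $O(t^2)$ points on $O(t)$ parallels be a $t$-design? If not, how many parallels are needed?
\end{quote}

Let $M(t,N)$ be the least number of parallels of an iso-latitude $t$-design with exactly $N$ points. After a generic rotation every finite set is iso-latitude, so \cite{BRV} gives $M(t,N)\leq N$ for $N\geq Ct^2$. On the other hand, integrating $\prod_j(z-z_j)^2$, where the $z_j$ are the heights, gives
\begin{equation}\label{eq:trivial}
M(t,N)>t/2 .
\end{equation}
For designs of optimal order this leaves the whole range between $t$ and $t^2$.

\subsection{Main results and a conjecture}

Throughout, $t\geq1$, the letters $c$ and $C$ denote positive absolute constants, $\asymp$ means equality up to such constants, and $\log_2^+=\max(\log_2,0)$.

\begin{theorem}\label{thm:designs}
Every iso-latitude $t$-design with $N$ points has at least
\[
\frac t2\log_2\frac{t^3}{N}-Ct
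\]
parallels. Conversely, for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $t$ and all integers $N\geq C_\varepsilon t^2$,
\[
M(t,N)\leq(1+\varepsilon)\,t\log_2^+\frac{t^3}{N}+C_\varepsilon t .
\]
\end{theorem}

\begin{corollary}\label{cor:order}
For all $N\geq Ct^2$ we have $M(t,N)\asymp t\log(2+t^3/N)$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:designs} for $\varepsilon=1$ with \eqref{eq:trivial}.
\end{proof}

So the answer to the first question is no, but only by a logarithm. Designs with $O(t^2)$ points exist on $O(t\log t)$ parallels, whereas $O(t)$ parallels force the order $t^3$ of Korevaar and Meyers.

The obstruction lies in the small rings that equal weights impose near the poles. If the weights are free, we can compute the cost of one small ring up to $O(t)$.

\begin{theorem}\label{thm:cubature}
For $1\leq q\leq t$, let $M_+(t,q)$ be the least number of parallels of an iso-latitude positive cubature formula of degree $t$ that contains a ring of size $q$. Then
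\[
\frac t2\Bigl(\log_2\frac tq-3\Bigr)\leq M_+(t,q)\leq\Bigl(\frac t2+2\Bigr)\Bigl(\log_2\frac tq+3\Bigr).
\]
\end{theorem}

In particular, an iso-latitude positive formula of degree $t$ on $O(t)$ parallels has at least a fixed multiple of $t$ nodes on \emph{every} ring, however close to a pole.

We do not determine the leading constant for designs: the two bounds in Theorem~\ref{thm:designs} differ by a factor $2$. In the construction for Theorem~\ref{thm:cubature} each ring has two free parameters, its height and its weight, and in a design it has only the first. We therefore expect the upper bound to be the true one.

\begin{conjecture}
If $t\to\infty$, $N/t^2\to\infty$ and $N=t^{2+o(1)}$, then
\[
M(t,N)=(1+o(1))\,t\log_2t .
\]
\end{conjecture}

\subsection{Structure of the paper}

Section~\ref{sec:cubature} contains an inequality on the sizes of the rings, the proof of Theorem~\ref{thm:cubature} and the lower bound in Theorem~\ref{thm:designs}. The designs are built in Section~\ref{sec:designs}. Three auxiliary lemmas are proved in Section~\ref{sec:aux}.

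\section{Iso-latitude cubature formulas}\label{sec:cubature}

\subsection{Averages over rings}

On $\Sph$, the polynomials of degree at most $t$ are spanned by the functions $\zeta^mp(z)$, with $m\geq0$ and $m+\deg p\leq t$, and their conjugates. The average of such a function over the ring of size $r$, height $z$ and phase $\varphi$ is
\begin{equation}\label{eq:ring}
\begin{cases}
e^{im\varphi}(1-z^2)^{m/2}p(z)&\text{if }r\mid m,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Its integral is $0$ if $m\geq1$, and $\frac12\int_{-1}^1p$ if $m=0$. We put $\tau=\lfloor t/2\rfloor$.

\subsection{An inequality on the sizes of the rings}

The next result refines the rank argument behind the classical lower bounds for cubature formulas and designs; compare \cite{DGS}.

\begin{proposition}\label{prop:rank}
Consider an iso-latitude positive cubature formula of degree $t$ with rings of sizes $r_j$, one of which equals $q\leq t/2$. Let $s_j=r_j/\gcd(r_j,q)$. Then, for every integer $L\geq2$ with $q(L-1)\leq\tau$,
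\begin{equation}\label{eq:rank}
\sum_{j:\,s_j<L}\min(s_j,L-s_j)\geq L\Bigl(\tau+1-\frac{q(L-1)}2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let ring $j$ have height $z_j$, phase $\varphi_j$ and total weight $w_j$, and put $a_j=e^{iq\varphi_j}(1-z_j^2)^{q/2}\neq0$. By \eqref{eq:ring},
\[
\sum_{j:\,s_j=1}w_ja_jp(z_j)=0\qquad\text{whenever }\deg p\leq t-q .
\]
This sum is not empty. If it had at most $t-q+1$ terms, we could choose $p$ vanishing at all the heights but one. Hence at least $t-q+2\geq\tau+1$ rings have $s_j=1$.

Now consider the complex vector space
\[
V=\Bigl\{F=\sum_{k=0}^{L-1}\zeta^{qk}p_k(z):\deg p_k\leq\tau-qk\Bigr\},
\]
whose dimension is the right-hand side of \eqref{eq:rank}. Call a Hermitian form $H$ on $V$ \emph{diagonal} if $H(F)=\sum_kH(\zeta^{qk}p_k)$ for all $F$. The forms $\int|F|^2d\sigma$ and $|F(0,\pm1)|^2$ are diagonal.

On ring $j$, the function $\zeta^q/a_j$ takes each $s_j$-th root of unity equally often. The average of $|F|^2$ over this ring is therefore
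\[
\sum_{l=0}^{s_j-1}\Bigl|\sum_{\substack{0\leq k<L\\ k\equiv l\ (\mathrm{mod}\ s_j)}}a_j^kp_k(z_j)\Bigr|^2 .
\]
A square whose inner sum has at most one term is a diagonal form. The number of the other squares is $\min(s_j,L-s_j)$ if $s_j<L$, and zero otherwise. Let $H$ be the sum of these other squares over all rings, with the weights $w_j$. The rank of $H$ is at most the left-hand side of \eqref{eq:rank}.

Since $\deg|F|^2\leq t$, the cubature formula expresses $H$ as a difference of diagonal forms, so $H$ is diagonal. Since $L\geq2$, every ring with $s_j=1$ contributes its square to $H$. Thus
\[
H(F)=\sum_kH(\zeta^{qk}p_k)\geq\sum_k\sum_{j:\,s_j=1}w_j|a_j|^{2k}|p_k(z_j)|^2 .
\]
A nonzero $p_k$ cannot vanish at $\tau+1$ heights. So $H$ is positive definite, and its rank is $\dim V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cubature}}

\subsubsection{The lower bound}

We may assume that $q\leq t/8$. Let $u=\lfloor\log_2(t/(2q))\rfloor$. Divide \eqref{eq:rank} by $L$ and sum over $L=2,4,\dots,2^u$.

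Fix a ring $j$. Let $L_j$ be the least power of two greater than $s_j$, and let $x=s_j/L_j\in[1/2,1)$. This ring contributes at most
\[
(1-x)+\frac x2+\frac x4+\dots=1
\]
to the left-hand side. The number of rings is thus at least
\[
u(\tau+1)-q2^u\geq(u-1)\frac t2\geq\frac t2\Bigl(\log_2\frac tq-3\Bigr).
\]

\subsubsection{The upper bound}

Let $k=\tau+2$, and let $\mu_q$ be any positive measure with $k$ atoms in $(-1,1)$. At each atom put a ring of size $q$ and phase $0$, whose total weight is the mass of the atom.

For $r=q,2q,4q,\dots$, as long as $r\leq t$, we do the following. The Gauss formula with $k$ nodes for the measure $(1-z^2)^{r/2}\mu_r$ has its nodes in $(-1,1)$ and is exact in degree $t$. By Lemma~\ref{lem:move}(b) we can move its nodes off the heights already used. Dividing by $(1-z^2)^{r/2}$, we obtain a positive measure $\nu_r$ with $k$ atoms such that
\begin{equation}\label{eq:match}
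\int(1-z^2)^{r/2}p\,d\nu_r=\int(1-z^2)^{r/2}p\,d\mu_r,\qquad\deg p\leq t .
\end{equation}
At each atom of $\nu_r$ put a ring of size $r$ and phase $\pi/r$, again weighted by the mass, and set $\mu_{2r}=\mu_r+\nu_r$.

Let $m\geq1$ and $m+\deg p\leq t$. If $q\nmid m$, every ring annihilates $\zeta^mp(z)$. Otherwise $m$ is an odd multiple of exactly one of the above values of $r$. By \eqref{eq:ring} the weighted sum of $\zeta^mp(z)$ is then $\int(1-z^2)^{m/2}p\,d(\mu_r-\nu_r)$, which vanishes by \eqref{eq:match} because $m-r$ is even.

It remains to deal with $m=0$. Let $\mu=\mu_q+\sum_r\nu_r$, and multiply all the weights chosen so far by a small $\eta>0$. Take the Gauss formula with $k$ nodes for $dz/2$ and move its nodes off the heights already used. By the last assertion of Lemma~\ref{lem:move}, a small perturbation of it has the moments of $dz/2-\eta\mu$ up to order $t$. Put rings of size $t+1$ at its nodes. The result is a positive cubature formula of degree $t$ with $k(\lfloor\log_2(t/q)\rfloor+3)$ parallels. \qed

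\subsection{Proof of the lower bound in Theorem~\ref{thm:designs}}

We may assume that $t\geq5$. Let $\xi_1>\xi_2>\dots>\xi_k$ and $\lambda_1,\dots,\lambda_k$ be the nodes and weights of the Gauss formula for $dz/2$, with $k=\lfloor(t+1)/2\rfloor$. Let $\mu$ be the probability distribution of the heights of the points of the design. It has the same moments as $dz/2$ up to order $t$, so the Chebyshev--Markov--Stieltjes inequalities \cite[\S3.41]{Szego} give
\[
\mu([\xi_1,1])\leq\lambda_1,\qquad\lambda_1+\lambda_2\leq\mu((\xi_3,1])\leq\lambda_1+\lambda_2+\lambda_3 .
\]
Moreover, $\lambda_1+\lambda_2+\lambda_3\leq C/t^2$ by \cite[\S15.3]{Szego}. Hence there is a ring with height in $(\xi_3,\xi_1)$ and size $q\leq CN/t^2$. If $q\leq t$, Theorem~\ref{thm:cubature} gives the bound. If $q>t$, then $t^3/N\leq C$ and there is nothing to prove. \qed

\section{The construction of the designs}\label{sec:designs}

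We start from a grid of $O(t)$ rings that integrates the polynomials in $z$ exactly and whose small rings have sizes that are powers of two. A ring of size $2r$ is the union of two interlaced rings of size $r$. We split rings in this way, for $r$ decreasing, and give the two halves slightly different heights. The step $r$ removes the error for all $\zeta^mp(z)$ with $m$ an odd multiple of $r$, and this takes at most $t$ equations, however many such $m$ there are.

Fix $0<\varepsilon\leq1$. We choose first a large multiple $A$ of $4$, depending on $\varepsilon$, and then a large constant $\Lambda_0$, depending on $\varepsilon$ and $A$.

We use the colatitude $\theta=\arccos z$, and now write $d\sigma=\frac12\sin\theta\,d\theta$ on $[0,\pi]$. Let $\T$ be the space of real cosine polynomials of degree at most $t$. Let $\T_r$ be the subspace of those that vanish to order at least $r$ at $0$ and at $\pi$.

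\subsection{The initial grid}

Let $T$ be the power of two with $t<T\leq2t$. Put
\[
n=At,\qquad i^*=\min(i,n+1-i)\quad(1\leq i\leq n),\qquad\Lambda=\frac N{\sum_ii^*}\geq\frac{2N}{n^2}.
\]
Taking $C_\varepsilon$ large, we have $\Lambda\geq\Lambda_0$.

Call $i$ \emph{small} if $\Lambda i^*<2T$, and \emph{large} otherwise. For small $i$, let $R_i$ be the largest power of two not exceeding $\Lambda i^*$. As in \cite{BEL}, we reach exactly $N$ points by sharing the remainder among the central parallels. For large $i$ we choose integers $R_i$ between $\lfloor\Lambda i^*\rfloor$ and $2\lfloor\Lambda i^*\rfloor$ so that $\sum_iR_i=N$.

This is possible. The smallest choices give a total of at most $N$. The largest choices have $R_i\geq\frac32\Lambda i^*$ for large $i$, while $R_i\geq\frac12\Lambda i^*$ for small $i$. They give a total of at least $N$, because the indices with $i^*\geq n/4$ are large and carry at least half of $\sum_ii^*$. We have
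\begin{equation}\label{eq:sizes}
\tfrac12\Lambda i^*\leq R_i\leq2\Lambda i^*,\qquad R_i\leq T\ \ (i\text{ small}),\qquad R_i\geq2T\ \ (i\text{ large}).
\end{equation}

Divide $[0,\pi]$ into consecutive intervals $J_i=[\alpha_{i-1},\alpha_i]$ with $\sigma(J_i)=R_i/N\asymp i^*/n^2$. For $1\leq i\leq n/2$, the quantity $\sin^2(\alpha_i/2)=\sigma([0,\alpha_i])$ is $\asymp(i/n)^2$ and at most $3/4$. Hence $\alpha_i\asymp\sin\alpha_i\asymp i/n$. The same holds from the other pole, and it follows that
\begin{equation}\label{eq:cells}
|J_i|\asymp1/n,\qquad\operatorname{dist}(\theta,\{0,\pi\})\leq Ci^*/n\quad(\theta\in J_i).
\end{equation}
In particular $|J_i|\leq1/(2t)$ for $A$ large. Let $h=\min_i|J_i|$, and let $c_i$ be the centroid of $J_i$ with respect to $\sigma$. Since $\sin$ is concave and nonnegative on $J_i$, the point $c_i$ lies in the middle third of $J_i$.

\begin{proposition}\label{prop:zonal}
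There exist $\theta_i$ with $|\theta_i-c_i|\leq h/12$ such that
\[
\sum_{i=1}^nR_if(\theta_i)=N\int f\,d\sigma,\qquad f\in\T.
\]
\end{proposition}

\begin{proof}
Put $\|f\|=\sum_iR_i|f'(c_i)|$ and $D=\sum_iR_i\max_{J_i}|f''|$. By Lemma~\ref{lem:bernstein} with $g=f'$,
\[
D\leq N\int g^\sharp d\sigma\leq CtN\int|f'|\,d\sigma\leq Ct\bigl(\|f\|+CD/n\bigr).
\]
So $D\leq Ct\|f\|$ for $A$ large. By Taylor's formula at the centroids, the functional $\ell(f)=N\int f\,d\sigma-\sum_iR_if(c_i)$ satisfies
\[
|\ell(f)|\leq CD/n^2\leq(C/A)h\|f\|.
\]
Also $hD\leq(C/A)\|f\|$. For $A$ large we can therefore apply Lemma~\ref{lem:solve} with $\delta=h/12$.
\end{proof}

\subsection{The rings to be split}

Let $b=t+\lceil\varepsilon t\rceil\leq2t$, and let $\omega_k=\pi(k-\frac12)/b$ for $1\leq k\leq b$. For each $k$ choose an index $i(k)$ with $\omega_k\in J_{i(k)}$. These indices are distinct. Let $I$ consist of them and of all the small indices. There are at most $4T/\Lambda\leq\varepsilon t$ small indices, so
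\begin{equation}\label{eq:I}
t+1\leq|I|\leq(1+2\varepsilon)t+1 .
\end{equation}
For $f\in\T$ we write $\|f\|_*=n\int_0^\pi|f'|$.

\begin{lemma}\label{lem:sampling}
There is $K\geq1$, depending only on $\varepsilon$ and $A$, such that for all $f\in\T$ and all $y_i\in J_i$,
\[
\sum_{i=1}^n\max_{J_i}|f'|\leq K\|f\|_*,\qquad h\sum_{i=1}^n\max_{J_i}|f''|\leq K\|f\|_*,\qquad\|f\|_*\leq K\sum_{i\in I}|f'(y_i)| .
\]
\end{lemma}

\begin{proof}
Let $g=f'$. Integrals in this proof are over $[0,\pi]$. The first sum is at most $h^{-1}\int|g|+\int|g'|$, and the second expression is at most $\int g^\sharp$. Both bounds follow from Lemma~\ref{lem:bernstein}.

For the third, let $V$ be the de la Vall\'ee Poussin kernel of degree less than $b$ that reproduces trigonometric polynomials of degree $t$. Its $L^1$ norm on the circle is at most $(b+t)/(b-t)\leq3/\varepsilon$. The $2b$ points $\pm\omega_k$ are equally spaced, so
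\[
g(\theta)=\frac\pi b\sum_{\omega=\pm\omega_k}g(\omega)V(\theta-\omega).
\]
Since $g$ is odd, this gives $\sum_k|g(\omega_k)|\geq c\varepsilon t\int|g|$. Next, $\max_{J_{i(k)}}|g'|\leq g^\sharp(\theta)$ whenever $|\theta-\omega_k|\leq1/(4t)$. These intervals are disjoint, and hence
\[
\sum_k|g(\omega_k)-g(y_{i(k)})|\leq\frac Cn\,t\int g^\sharp\leq\frac{Ct}A\int|g| .
\]
For $A$ large in terms of $\varepsilon$, the third bound follows.
\end{proof}

From now on $\Lambda_0$ is so large that
\begin{equation}\label{eq:eta}
\sum_{r\geq2}\eta_r\leq10^{-3},\qquad\text{where }\eta_r=K^6r^3\Lambda^{1-r}.
\end{equation}

\subsection{The splitting step}

Let $r_0=\min(T,\min_iR_i)$. This is a power of two, and $r_0\geq2$. For a power of two $r$ with $r_0\leq r\leq T/2$, put
\[
B_r=\{i:R_i\leq r\}\subset I,\qquad S_r=I\setminus B_r .
\]
Note that $R_i\geq2r$ for $i\in S_r$. We write $[y]$ for the unit mass at $y$.

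\begin{proposition}\label{prop:split}
Let $|y_i-c_i|\leq h/6$ for $i\in I$. There exist points $x_i$ for $i\in S_r$ and $y_i'$ for $i\in I$, each within $8\eta_rh$ of $y_i$, such that the measures
\[
\mu_{2r}=\sum_{i\in I}\min(R_i,2r)[y_i],\qquad\mu_r=\sum_{i\in I}\min(R_i,r)[y_i'],\qquad\nu_r=r\sum_{i\in S_r}[x_i]
\]
satisfy
\begin{equation}\label{eq:split}
\mu_r+\nu_r=\mu_{2r}\ \text{ on }\T,\qquad\mu_r=\nu_r\ \text{ on }\T_r .
\end{equation}
The $x_i$ can be chosen outside any given finite set.
\end{proposition}

\begin{proof}
We first show that the functions in $\T_r$ are tiny at the points $y_i$ with $i\in B_r$. By \eqref{eq:sizes}, these indices have $i^*\leq2r/\Lambda$, so $|B_r|\leq r$. By \eqref{eq:cells}, their intervals lie within $d=Cr/(\Lambda n)$ of $\{0,\pi\}$. For $A$ and $\Lambda_0$ large,
\[
\frac{(td)^{r-1}}{(r-1)!}\leq\Bigl(\frac{2etd}r\Bigr)^{r-1}\leq\Lambda^{1-r},\qquad\frac dr\leq h .
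\]
Bernstein's inequality and Lemma~\ref{lem:sampling} give $\|f^{(r)}\|_\infty\leq t^{r-1}\|f'\|_\infty\leq t^{r-1}K\|f\|_*$. By Taylor's formula at $0$ or $\pi$, for $f\in\T_r$ and $i\in B_r$,
\begin{equation}\label{eq:polar}
|f'(y_i)|\leq K\Lambda^{1-r}\|f\|_*,\qquad|f(y_i)|\leq hK\Lambda^{1-r}\|f\|_* .
\end{equation}

We now apply Lemma~\ref{lem:solve} twice. Both times $\delta\leq8\eta_rh$, so the intervals $[y_i-\delta,y_i+\delta]$ lie in $J_i$.

\emph{The points $x_i$.} Take the space $\T_r$, the points $y_i$ with $i\in S_r$, the weights $r$, and
\[
\ell(f)=\frac12\sum_{i\in B_r}R_if(y_i),\qquad\delta=\delta_1=2K^2r\Lambda^{1-r}h .
\]
By Lemma~\ref{lem:sampling}, \eqref{eq:polar} and \eqref{eq:eta},
\[
\|f\|:=r\sum_{i\in S_r}|f'(y_i)|\geq r\bigl(K^{-1}-rK\Lambda^{1-r}\bigr)\|f\|_*\geq\frac r{2K}\|f\|_* .
\]
Hence $|\ell(f)|\leq\frac12r^2hK\Lambda^{1-r}\|f\|_*\leq\delta_1\|f\|/2$, and
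\[
\delta_1r\sum_{i\in S_r}\max_{J_i}|f''|\leq\frac{2K^2\delta_1}h\|f\|\leq\|f\| .
\]
Lemma~\ref{lem:solve} yields points $x_i$ with $|x_i-y_i|\leq\delta_1$ and
\begin{equation}\label{eq:half}
\nu_r(f)=r\sum_{i\in S_r}f(y_i)+\ell(f)=\tfrac12\mu_{2r}(f),\qquad f\in\T_r .
\end{equation}
At most $4db/\pi\leq Ct/\Lambda<\varepsilon t$ of the $\omega_k$ lie within $d$ of $\{0,\pi\}$, so $|S_r|\geq t+1$. By Lemma~\ref{lem:move}(a) we can move the $x_i$ off the given finite set, keeping \eqref{eq:half} and $|x_i-y_i|\leq2\delta_1$.

\emph{The points $y_i'$.} Take the space $\T$, the points $y_i$ with $i\in I$, the weights $w_i=\min(R_i,r)\in[1,r]$, and
\[
\ell(f)=r\sum_{i\in S_r}\bigl(f(y_i)-f(x_i)\bigr),\qquad\delta=\delta_2=4K^2r\delta_1 .
\]
Now $\|f\|:=\sum_{i\in I}w_i|f'(y_i)|\geq\|f\|_*/K$. Hence $|\ell(f)|\leq2\delta_1rK\|f\|_*\leq\delta_2\|f\|/2$, and
\[
\delta_2\sum_{i\in I}w_i\max_{J_i}|f''|\leq\frac{K^2r\delta_2}h\|f\|=8\eta_r\|f\|\leq\|f\| .
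\]
Lemma~\ref{lem:solve} yields points $y_i'$ with $|y_i'-y_i|\leq\delta_2$ and
\[
\mu_r(f)=\sum_{i\in I}w_if(y_i)+\ell(f)=\mu_{2r}(f)-\nu_r(f),\qquad f\in\T .
\]
Together with \eqref{eq:half}, this gives \eqref{eq:split}.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:designs}}

Start from $\mu_T=\sum_{i\in I}\min(R_i,T)[\theta_i]$, and apply Proposition~\ref{prop:split} for $r=T/2,T/4,\dots,r_0$. If $r_0=T$ there are no steps. By \eqref{eq:eta} the total displacement is less than $h/12$, so the hypothesis of the proposition holds at each step.

We choose the atoms of each $\nu_r$ different from the $\theta_i$ and from the atoms of the earlier $\nu_{r'}$. At the end we move the atoms of $\mu_{r_0}$ off all these points, using Lemma~\ref{lem:move}(a) and \eqref{eq:I}. Let $X$ consist of the following rings.
\begin{enumerate}
\item For each large $i$, a ring at colatitude $\theta_i$, of size $R_i-T$ if $i\in I$ and of size $R_i$ otherwise.
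\item For each step $r$ and each atom of $\nu_r$, a ring of size $r$ and phase $\pi/r$.
\item For each atom of $\mu_{r_0}$, a ring of size $r_0$ and phase $0$.
\end{enumerate}
The heights are distinct. The rings in (1) have more than $t$ points. In (2) and (3), the size of each ring is the mass of its atom.

\subsubsection{The set $X$ is a design with $N$ points}

By \eqref{eq:split}, for every power of two $r$ with $r_0\leq r\leq T$,
\begin{equation}\label{eq:telescope}
\mu_{r_0}+\sum_{r'<r}\nu_{r'}=\mu_r\quad\text{on }\T .
\end{equation}
Take $r=T$ and use Proposition~\ref{prop:zonal}. We find that the sum of $f\in\T$ over $X$ is $\sum_iR_if(\theta_i)=N\int f\,d\sigma$. In particular $|X|=N$.

Now let $m\geq1$, and let $p$ be real with $m+\deg p\leq t$. The rings in (1) annihilate $\zeta^mp(z)$, and so do all the others if $r_0\nmid m$. If $r_0\mid m$, then $m$ is an odd multiple of a power of two $r$ with $r_0\leq r\leq T/2$. As $m$ is even, $f(\theta)=\sin^m\theta\,p(\cos\theta)$ belongs to $\T_r$. By \eqref{eq:ring}, \eqref{eq:telescope} and \eqref{eq:split},
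\[
\sum_X\zeta^mp(z)=\mu_{r_0}(f)+\sum_{r'<r}\nu_{r'}(f)-\nu_r(f)=\mu_r(f)-\nu_r(f)=0 .
\]

\subsubsection{The number of parallels}

By \eqref{eq:sizes},
\[
T/r_0\leq\max(1,2T/\Lambda)\leq\max(1,2A^2t^3/N).
\]
By \eqref{eq:I}, and since $\log_2^+(t^3/N)\leq t$, the number of rings is at most
\[
n+|I|\Bigl(1+\log_2\frac T{r_0}\Bigr)\leq(1+2\varepsilon)\,t\log_2^+\frac{t^3}N+C_\varepsilon t .
\]
Replacing $\varepsilon$ by $\varepsilon/2$ completes the proof. \qed

\section{Auxiliary lemmas}\label{sec:aux}

The first lemma is a standard weighted Bernstein inequality; see \cite{MT} for the general theory. We include a short proof. Write $g^\sharp(\theta)=\max_{|s|\leq1/t}|g'(\theta+s)|$.

\begin{lemma}\label{lem:bernstein}
Let $g$ be an odd trigonometric polynomial of degree at most $t$, and let $W=1$ or $W=|\sin|$. Then
\[
\int_0^\pi g^\sharp W\leq Ct\int_0^\pi|g|W .
\]
\end{lemma}

\begin{proof}
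The integrands are even, so we may integrate over the whole circle, on which $|\theta-\varphi|$ denotes the distance. Fix a smooth compactly supported function $\chi$ equal to $1$ on $[-1,1]$. Then $g=g*\Phi$, where $\Phi(\theta)=(2\pi)^{-1}\sum_k\chi(k/t)e^{ik\theta}$. By Poisson summation, $|\Phi(\theta)|+|\Phi'(\theta)|/t\leq Ct(1+t|\theta|)^{-3}$. Therefore
\begin{equation}\label{eq:kernel}
|g(\theta)|+\frac{g^\sharp(\theta)}t\leq C\int\frac{t\,|g(\varphi)|}{(1+t|\theta-\varphi|)^3}\,d\varphi .
\end{equation}
Since $W(\theta)\leq(1+t|\theta-\varphi|)(W(\varphi)+1/t)$, integration gives
\[
\int g^\sharp W\leq Ct\int|g|W+C\int|g| .
\]
This settles the case $W=1$. By \eqref{eq:kernel} we also have $\|g\|_\infty\leq Ct\int|g|$. So, for a small $c$, the set where $|\sin\theta|<c/t$ carries at most half of $\int|g|$. Hence $\int|g|\leq(2t/c)\int|g\sin|$, which settles the other case.
\end{proof}

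The idea of combining an $L^1$ sampling inequality for derivatives with a topological argument to obtain an exact formula comes from \cite{BRV}. We use it in the following form.

\begin{lemma}\label{lem:solve}
Let $E$ be a subspace of $\T$, let $\ell$ be a linear functional on $E$, and let $\delta>0$. Given finitely many points $y_i$ and weights $w_i>0$, put $\|f\|=\sum_iw_i|f'(y_i)|$. Suppose that for all $f\in E$,
\[
|\ell(f)|\leq\frac\delta2\|f\|,\qquad\delta\sum_iw_i\max_{|s|\leq\delta}|f''(y_i+s)|\leq\|f\| .
\]
Then there exist points $x_i$ with $|x_i-y_i|\leq\delta$ such that
\[
\sum_iw_i\bigl(f(x_i)-f(y_i)\bigr)=\ell(f),\qquad f\in E .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the cube of vectors $u$ with $|u_i|\leq\delta$ for all $i$. For $u\in Q$ define
\[
\ell_u(f)=\ell(f)-\sum_iw_i\bigl(f(y_i+u_i)-f(y_i)-u_if'(y_i)\bigr).
\]
Taylor's formula gives $|\ell_u(f)|\leq\delta\|f\|$. By the Hahn--Banach theorem, the convex set
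\[
\Gamma(u)=\Bigl\{v\in Q:\sum_iw_iv_if'(y_i)=\ell_u(f)\text{ for all }f\in E\Bigr\}
\]
is not empty. The graph of $\Gamma$ is closed, so Kakutani's fixed point theorem gives some $u\in\Gamma(u)$. Take $x_i=y_i+u_i$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $\mu$ be a positive measure with $k$ atoms in $(-1,1)$, and let $Z$ be a finite set. In each of the following cases, an arbitrarily small perturbation of $\mu$ has no atom in $Z$ and has the same moments up to order $t$.
\begin{enumerate}
\item[(a)] $k\geq t+1$, and the masses are kept fixed.
\item[(b)] $2(k-1)\geq t+1$, and the masses may vary.
\end{enumerate}
In case \textup{(b)}, every vector close enough to the vector of these moments is also attained by a small perturbation of $\mu$.
\end{lemma}

\begin{proof}
Single out one atom. In case (a), the moments of orders $1,\dots,t$ have a surjective differential with respect to the positions of the other atoms, by Vandermonde's determinant. In case (b), the moments of orders $0,\dots,t$ have a surjective differential with respect to the positions and masses of the other atoms, because a polynomial of degree at most $t$ with $k-1$ double zeros vanishes. This proves the last assertion.

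By the implicit function theorem, the chosen atom can be moved freely in a small neighbourhood while the others restore the moments. Lying outside $Z$ is an open condition, so we can treat the atoms one after another.
\end{proof}

\end{document}
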